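\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Torus actions on reversible Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we localize a reversible Finsler metric at a vector field which is reversed by an isometric involution. This shows that Frankel's intersection theorem and Wilking's connectedness lemma hold for the fixed point sets of involutions in reversible Finsler spaces with positive flag curvature. As the main application, we prove Hopf's Euler characteristic conjecture for every such space on which a three dimensional torus acts effectively by isometries. The rank three is the best bound known even for Riemannian metrics. We also determine the simply connected spaces of maximal symmetry rank up to homotopy equivalence.
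\end{abstract}

\section{Introduction}

A classical theme of Riemannian geometry is the search for topological restrictions on closed manifolds with positive sectional curvature. H.~Hopf conjectured that in even dimensions the Euler characteristic must be positive. Counterexamples have recently been announced, first on $S^3\times S^3$ \cite{GFL} and then with an isometric circle action \cite{Wu}. In the presence of a larger torus, however, there is a rich theory. Grove and Searle classified the manifolds of maximal symmetry rank \cite{GS}. After the work of Wilking \cite{Wi} and Kennard \cite{Ke}, Hopf's conjecture was proved under $T^5$-symmetry by Kennard, Wiemeler and Wilking \cite{KWW}, under $T^4$-symmetry by Nienhaus \cite{Ni}, and very recently under $T^3$-symmetry by Nienhaus and Wulle \cite{NW}.

For Finsler metrics, this suggests the following question.

\begin{problem}\label{problem}
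Do these restrictions persist for positive flag curvature? In particular, does an isometric torus action of some fixed rank force an even dimensional closed reversible Finsler space with positive flag curvature to have positive Euler characteristic?
\end{problem}

We call a Finsler space {\it positively curved} if it is closed, connected, of dimension at least two, and all its flag curvatures are positive.

The homogeneous case has been studied in depth. Xu, Deng, Huang and Hu \cite{XDHH} classified the even dimensional positively curved homogeneous Finsler spaces, and Xu and Ziller \cite{XZ} reduced the reversible odd dimensional case to five candidates. Without homogeneity, the theorems of Bonnet--Myers, Synge and Berger are still available; see \cite{BCS,XZ}. But the Riemannian theory relies heavily on Frankel's theorem \cite{Fr} and on its refinement, the connectedness lemma \cite{Wi}, and these do not carry over by the usual proof. A geodesic which meets a submanifold $N$ orthogonally contributes a boundary term to the second variation. In Finsler geometry this term is governed by the metric in a direction {\it normal} to $N$, whereas being totally geodesic is a condition on the {\it tangent} directions. A Finslerian connectedness principle was studied by Peter \cite{Pe}. Later Bryant, Foulon, Ivanov, Matveev and Ziller \cite{BFIMZ} proved that two closed geodesics on a positively curved reversible two-sphere intersect. They observed that an earlier published proof of Frankel's theorem for reversible metrics is incorrect, and left open whether an analogue holds above dimension two.

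We establish such an analogue for fixed point sets, and use it to answer the second question in Problem \ref{problem}. Recall that a map is {\it $r$-connected} if it induces bijections on $\pi_j$ for $j<r$ and a surjection on $\pi_r$. Our basic result is the following.

\begin{theorem}\label{thm1}
Let $(M^n,F)$ be a positively curved reversible Finsler space. For $i=1,2$, let $N_i$ be a component, of codimension $k_i$, of the fixed point set of an isometric involution $\sigma_i$. The two involutions may coincide, and need not commute.
\begin{enumerate}
\item The inclusion $N_1\subset M$ is $(n-2k_1+1)$-connected. If $\sigma_1$ belongs to a circle group of isometries which fixes $N_1$ pointwise, then it is $(n-2k_1+2)$-connected.
\item If $k_1+k_2\le n$, then $N_1\cap N_2\neq\emptyset$. If also $k_1\le k_2$, then the inclusion $N_1\cap N_2\subset N_2$ is $(n-k_1-k_2)$-connected.
\end{enumerate}
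\end{theorem}

Corollary \ref{cor-torus} gives a version for tori and finite $2$-groups. Together with equivariant cohomology, Theorem \ref{thm1} leads to the next two theorems.

\begin{theorem}\label{thm2}
If $T^3$ acts effectively and isometrically on an even dimensional positively curved reversible Finsler space $M$, then $\chi(M)>0$.
\end{theorem}

\begin{theorem}\label{thm3}
If $T^3$ acts effectively and isometrically on an orientable positively curved reversible Finsler space, then each component of the fixed point set has the rational cohomology ring of one of the following:
\begin{enumerate}
\item a point or a sphere;
\item a projective space $\mathbb{C}\mathrm{P}^l$ or $\mathbb{H}\mathrm{P}^l$;
\item a product $S^2\times\mathbb{H}\mathrm{P}^l$ or $S^3\times\mathbb{H}\mathrm{P}^l$.
\end{enumerate}
\end{theorem}

At the other end of the range of symmetry, we recover the theorem of Grove and Searle up to homotopy.

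\begin{theorem}\label{thm4}
Let $T^r$ act effectively and isometrically on a simply connected positively curved reversible Finsler space $M^n$. Then $r\le\lfloor\frac{n+1}{2}\rfloor$. If equality holds, then $M$ is homeomorphic to $S^n$ or homotopy equivalent to $\mathbb{C}\mathrm{P}^{n/2}$. The same conclusion holds whenever some isometric circle action has a fixed point component of codimension two.
\end{theorem}

No assumption is made on the S-curvature, the Landsberg curvature or any other non-Riemannian quantity.

Our method combines two ideas of \cite{XDHH}. One is that the flag curvature along a single geodesic can be read off from the Riemannian metric $g_Y$, for an {\it arbitrary} extension $Y$ of the velocity field. The other is that unwanted Finslerian terms disappear when an isometry acts by $-\mathrm{id}$ (\cite[Lemma 5.3]{XDHH}). We spend the freedom in $Y$ to achieve $\sigma_*Y=-Y$. For a reversible metric, $\sigma$ then becomes an isometry of $g_Y$, and the boundary term vanishes.

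This is the new geometric step. The counting of parallel fields and the Morse theory which follow it are due to Frankel and Wilking. For Riemannian metrics, Theorem \ref{thm2} is the theorem of \cite{NW}, and we claim no novelty for the Riemannian case of any statement above. The plan of the proof of Theorem \ref{thm3} comes from \cite{KWW}: find two transversal fixed point sets, deduce four-periodicity, and remove the third Betti number by equivariant cohomology. Since Theorem \ref{thm1} applies to fewer submanifolds than its Riemannian model, we cannot just quote the Riemannian results. We give a complete argument in which only involutions occur.

Section 2 fixes the notation and states the Finslerian results that we quote. Section 3 applies localization to the energy and to fixed point sets. Theorem \ref{thm1} is proved in Section 4, Theorems \ref{thm2} and \ref{thm3} in Section 5, and Theorem \ref{thm4} in Section 6.

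\section{Preliminaries in Finsler geometry}

Our general reference is \cite{BCS}. All Finsler metrics are smooth and strongly convex away from the zero section, and geodesics have constant speed.

\subsection{Reversible metrics and isometries}

A nonzero vector $y\in T_xM$ determines the inner product
$$\langle u,v\rangle_y=\tfrac12\,\partial_s\partial_t F^2(y+su+tv)|_{s=t=0}.$$
The {\it Legendre transform} $\mathcal{L}(y)=\langle y,\cdot\rangle_y$, with $\mathcal{L}(0)=0$, is a bijection from $T_xM$ to $T_x^*M$. We say that $y$ is {\it normal} to a submanifold $N\ni x$ if $\mathcal{L}(y)$ vanishes on $T_xN$.

The metric is {\it reversible} if $F(-y)=F(y)$. In that case
\begin{equation}\label{rev}
\langle\cdot,\cdot\rangle_{-y}=\langle\cdot,\cdot\rangle_y,\qquad \mathcal{L}(-y)=-\mathcal{L}(y),
\end{equation}
and a geodesic traversed backwards is again a geodesic.

The isometry group of a closed Finsler space is a compact Lie group \cite{DH}, so it preserves an auxiliary Riemannian metric. Hence for a group $\Gamma$ of isometries, each component of the fixed point set $M^\Gamma$ is a closed submanifold, whose tangent spaces consist of the vectors fixed by $\Gamma$. If $\Gamma$ is a torus, then the normal bundle of each component has a complex structure.

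\subsection{Flag curvature and localization}

We write $K^F(x,y,\mathbf{P})$ for the flag curvature of a plane $\mathbf{P}\subset T_xM$ with pole $y\in\mathbf{P}$. By the Bonnet--Myers theorem, a positively curved Finsler space has finite fundamental group.

A nowhere vanishing vector field $Y$ on an open set defines the Riemannian metric $g_Y=\langle\cdot,\cdot\rangle_{Y}$, the {\it localization} of $F$ at $Y$. Z.~Shen compared the curvatures of $F$ and $g_Y$ when all integral curves of $Y$ are geodesics. We need the following sharper form.

\begin{theorem}[{\cite[Theorem 4.2]{XDHH}}]\label{thm-loc}
If the integral curve of $Y$ through $x$ is a geodesic of $F$, then for every plane $\mathbf{P}\subset T_xM$ containing $Y(x)$, the flag curvature $K^F(x,Y(x),\mathbf{P})$ equals the sectional curvature of $\mathbf{P}$ for $g_Y$.
\end{theorem}

\subsection{Submersions}

A submersion $\rho:(M_1,F_1)\to(M_2,F_2)$ is {\it Finslerian} if each tangent map sends the unit ball onto the unit ball. Every flag of $M_2$ then has a horizontal lift whose flag curvature is no larger; see \cite{AD} and \cite[Theorem 3.2]{XDHH}. In particular, the local orbit spaces of a nowhere vanishing Killing field inherit positive flag curvature.

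\section{Localization and fixed point sets}

The results of this section are essentially known, and do not require reversibility. We include the short proofs.

\subsection{The energy of a localization}

Let $E(c)=\int_0^1F^2(\dot c)\,dt$, and let $E_Y$ be the energy for $g_Y$. The comparison of $E$ with the energy of an osculating Riemannian metric is classical; see for instance \cite{Ra}.

\begin{lemma}\label{lem-energy}
Let $c:[0,1]\to M$ be an integral curve of a nowhere vanishing vector field $Y$.
\begin{enumerate}
\item The curve $c$ is a geodesic of $F$ if and only if it is a geodesic of $g_Y$. In that case the two metrics have the same Jacobi fields along $c$.
\item For a smooth family of curves $c_s$, $s\in\mathbb{R}^m$, with $c_0=c$, we have $E(c_s)=E_Y(c_s)+O(|s|^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's identities, the functions $y\mapsto F^2(x,y)$ and $y\mapsto\langle y,y\rangle_{Y(x)}$ have the same $2$-jet at $y=Y(x)$, for every $x$. Near the graph of $Y$, their difference is therefore a combination of cubic monomials in $y-Y(x)$ with smooth coefficients. So the two Lagrangians have the same $2$-jet in $(x,y)$ along $(c,\dot c)$. This jet determines the Euler--Lagrange expression along $c$ and its linearization, which gives (1). Since $\dot c_s-Y(c_s)=O(|s|)$, we also get (2).
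\end{proof}

\subsection{Fixed point sets}

The next lemma goes back to \cite{De}; see also \cite{XDHH,XZ}.

\begin{lemma}\label{lem-fix}
Let $\Gamma$ be a compact group of isometries of a positively curved Finsler space $(M,F)$, and $N$ a component of $M^\Gamma$ with $\dim N\ge2$. Then $(N,F|_N)$ is positively curved.
\end{lemma}

\begin{proof}
Let $0\ne y\in T_xN$. The geodesic $c$ with $\dot c(0)=y$ is fixed by $\Gamma$, so it lies in $N$ and is a geodesic of $F|_N$. Extend $\dot c$ to a vector field near $x$ and average over $\Gamma$. The resulting field $Y$ extends $\dot c$ and is tangent to $N$, and $g_Y$ is $\Gamma$-invariant. Thus $N$ is totally geodesic for $g_Y$, and the induced metric is the localization of $F|_N$ at $Y|_N$. Now apply the Gauss equation, and Theorem \ref{thm-loc} to both $M$ and $N$.
\end{proof}

\subsection{The rank inequality}

The following is the Finsler version of the theorems of Berger and Sugahara. It is noted in \cite{XZ}, and its homogeneous case is the rank inequality in \cite[Theorem 5.2]{XDHH}.

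\begin{lemma}\label{lem-berger}
An isometric action of a torus $T$ on a positively curved Finsler space $M^n$ has a fixed point if $n$ is even, and an orbit of dimension at most one if $n$ is odd.
\end{lemma}

\begin{proof}
We first show that in even dimension and positive flag curvature, the length $F(X)$ of a Killing field $X$ cannot have a positive local minimum. Suppose it has one at $x$. Near $x$, the field $X$ is Killing for $g_X$, and $|X|=F(X)$. So its integral curve through $x$ is a geodesic of $g_X$, hence of $F$. The skew endomorphism $\nabla X$ of $T_xM$ kills $X$. Since the dimension is even, it also kills a unit vector $v\perp X$. By Theorem \ref{thm-loc},
$$\tfrac12\mathrm{Hess}\,|X|^2(v,v)=|\nabla_vX|^2-g_X(R(v,X)X,v)<0,$$
a contradiction. If $n$ is even, we apply this to a generator of a dense one-parameter subgroup of $T$.

Let $n$ be odd. Let $T'$ be the identity component of an isotropy group of maximal dimension, and $N$ a component of $M^{T'}$. Then $\dim N$ is odd, and $T/T'$ acts locally freely on $N$. If $\dim T/T'\ge2$, then $\dim N\ge3$, and $N$ carries commuting, pointwise independent Killing fields $X_1,X_2$. The local orbit spaces of $X_1$ are even dimensional with positive flag curvature. On them $X_2$ induces a Killing field of length $\min_tF(X_2+tX_1)>0$. This function attains a minimum on $N$, contrary to the first paragraph.
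\end{proof}

\section{A connectedness theorem for reversible Finsler spaces}

Here we prove Theorem \ref{thm1}, and we keep its notation. A {\it chord} is a nonconstant geodesic $\gamma:[0,1]\to M$ which starts normally from $N_1$ and ends normally at $N_2$.

\subsection{An invariant localization}

A chord may intersect itself. So we extend it slightly, choose a local diffeomorphism
$$\varphi:\mathcal{U}=(-\varepsilon,1+\varepsilon)\times D^{n-1}\to M,\qquad\varphi(t,0)=\gamma(t),$$
and pull $F$ back to the tube $\mathcal{U}$. We identify $\gamma$ with the axis. Near its initial point we transfer $\sigma_1$ and $N_1$ to $\mathcal{U}$, and near its end point we transfer $\sigma_2$ and $N_2$.

\begin{lemma}\label{lem-key}
After shrinking $\mathcal{U}$, the field $\dot\gamma$ has a nowhere vanishing extension $Y$ such that $\sigma_1$ is an isometry of $g_Y$ near $\gamma(0)$, and $\sigma_2$ is an isometry of $g_Y$ near $\gamma(1)$. In particular, $N_1$ and $N_2$ are totally geodesic for $g_Y$ near these points.
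\end{lemma}

\begin{proof}
Write $\sigma=\sigma_1$ and $y=\dot\gamma(0)$. For each $w\in T_{\gamma(0)}M$, the vector $w+\sigma_*w$ is tangent to $N_1$. Since $y$ is normal to $N_1$, we get $\mathcal{L}(y)\circ\sigma_*=-\mathcal{L}(y)$. As $\sigma$ is an isometric involution, the left side is $\mathcal{L}(\sigma_*y)$. By (\ref{rev}), the right side is $\mathcal{L}(-y)$. Therefore
\begin{equation}\label{flip}
\sigma_*y=-y.
\end{equation}
The geodesics $\sigma(\gamma(t))$ and $\gamma(-t)$ now have the same initial vector, so they agree. Differentiating gives $\sigma_*\dot\gamma(-t)=-\dot\gamma(t)$.

On a small $\sigma$-invariant neighborhood of $\gamma(0)$, put
$$Y_1=\tfrac12(\partial_t-\sigma_*\partial_t).$$
By the last identity, $Y_1=\dot\gamma$ along the axis. Moreover $\sigma_*Y_1=-Y_1$. Using (\ref{rev}) once more, we obtain
$$\sigma^*g_{Y_1}=g_{\sigma_*Y_1}=g_{-Y_1}=g_{Y_1}.$$
Construct $Y_2$ near $\gamma(1)$ in the same way. Patch $Y_1$, $\partial_t$ and $Y_2$ by a partition of unity, leaving $Y_1$ and $Y_2$ unchanged near the two ends. The result equals $\dot\gamma$ on the axis, so it does not vanish on a thinner tube.
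\end{proof}

\subsection{The index of a chord}

We say that a chord $\gamma$ has {\it index at least $m$} if it belongs to a smooth family $\gamma_s$, $s\in\mathbb{R}^m$ small, of curves from $N_1$ to $N_2$, with $\gamma_0=\gamma$ and $E(\gamma_s)\le E(\gamma)-c|s|^2$ for some $c>0$.

\begin{lemma}\label{lem-index}
Every chord has index at least $n-k_1-k_2+1$. If $N_1=N_2$ and $\sigma_1=\sigma_2$ lies in a circle group of isometries which fixes $N_1$ pointwise, then every chord has index at least $n-2k_1+2$.
\end{lemma}

\begin{proof}
Take $Y$ from Lemma \ref{lem-key}. In this proof, inner products, covariant derivatives and exponential maps refer to $g_Y$. By Lemma \ref{lem-energy}, $\gamma$ is a geodesic of $g_Y$, and it is orthogonal to $N_1$ and $N_2$. Put $RV=R(V,\dot\gamma)\dot\gamma$. By Theorem \ref{thm-loc}, $R$ is positive definite on $\dot\gamma^\perp$.

Call a field $V$ along $\gamma$ {\it admissible} if $V(0)\in TN_1$ and $V(1)\in TN_2$. Since the $N_i$ are totally geodesic near the ends, $\exp(V)$ is a curve from $N_1$ to $N_2$ for small admissible $V$. Lemma \ref{lem-energy} and the Riemannian second variation formula give
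$$E(\exp V)=E(\gamma)+I(V,V)+O(|V|^3),\qquad I(V,V)=\int_0^1\big(|V'|^2-\langle RV,V\rangle\big)\,dt,$$
on any finite dimensional space of admissible fields. So it suffices to find such a space on which $I$ is negative definite.

The parallel fields orthogonal to $\dot\gamma$ form a space of dimension $n-1$. Both $T_{\gamma(0)}N_1$ and $T_{\gamma(1)}N_2$ are orthogonal to $\dot\gamma$. Hence the admissible ones form a subspace of dimension at least $(n-k_1)+(n-k_2)-(n-1)$, on which $I$ is negative definite. This is the first assertion.

For the second, let $X$ be the Killing field of the circle, restricted to $\gamma$. It is a Jacobi field for $F$, hence for $g_Y$. It vanishes at both ends, so it is orthogonal to $\dot\gamma$. We have $X'(0)=A\dot\gamma(0)$, where $A$ generates the isotropy representation of the circle. Since $\ker A=T_{\gamma(0)}N_1$, we get $X'(0)\ne0$. Since $A$ commutes with $\sigma_{1*}$, (\ref{flip}) shows that $\sigma_{1*}X'(0)=-X'(0)$, so $X'(0)\perp TN_1$. Likewise $X'(1)\perp TN_1$.

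The zeros of $X$ are simple, so we can write $X=he$ with a smooth function $h$ and a smooth unit field $e$. At a zero of $X$ we have $X''=0$, hence $e'=0$. The equation
$$W'=-a\,e,\qquad a=\langle W,e'\rangle,$$
preserves orthogonality to $\dot\gamma$ and $e$, and its solutions orthogonal to both form a space of dimension $n-2$. At the two ends, $TN_1$ is orthogonal to $\dot\gamma$ and $e$. So the admissible solutions form a space of dimension at least $2(n-k_1)-(n-2)=n-2k_1+2$.

For such a $W$, the function $a/h$ is smooth. Define $\phi$ by $\phi'=a/h$ and $\phi(0)=0$. Then $V=W+\phi X$ is admissible and depends linearly on $W$. We integrate by parts, using $X''=-RX$, $\langle W',X\rangle=-ah$, $\langle W,X'\rangle=ah$ and $h(0)=h(1)=0$. This gives
\begin{align*}
I(W,W)&=\int_0^1\big(a^2-\langle RW,W\rangle\big)\,dt,\\
I(\phi X,\phi X)&=\int_0^1\phi'^2h^2\,dt=\int_0^1a^2\,dt,\\
I(W,\phi X)&=\int_0^1\phi'\big(\langle W',X\rangle-\langle W,X'\rangle\big)\,dt=-2\int_0^1a^2\,dt.
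\end{align*}
Thus $I(V,V)=-\int_0^1(2a^2+\langle RW,W\rangle)\,dt<0$ whenever $W\ne0$.
\end{proof}

\subsection{Morse theory on the path space}

Let $\Omega$ be the space of continuous paths from $N_1$ to $N_2$. We identify $Z=N_1\cap N_2$ with the constant paths in $\Omega$. It is a union of components of the common fixed point set of $\sigma_1$ and $\sigma_2$, hence a submanifold. The Finsler energy is not twice differentiable at constant curves, so we spell out how the usual argument \cite[\S16, \S22]{Mi} applies.

\begin{lemma}\label{lem-morse}
Let $m\ge0$, and suppose every chord has index at least $m+1$. Then $Z\neq\emptyset$, and for $j\le m$ every map $(D^j,\partial D^j)\to(\Omega,Z)$ is homotopic, relative to the boundary, to a map into $Z$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ so small that points at distance $d<\rho$ are joined by a unique minimal geodesic depending continuously on them, and that on $\{d<\rho\}$ the function $d^2$ is $C^1$, and smooth off the diagonal. For $\Lambda>0$ and an integer $l>\Lambda/\rho^2$, let $\Omega'$ be the manifold of all $(x_0,\dots,x_l)\in N_1\times M^{l-1}\times N_2$ with
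$$\mathcal{E}(x_0,\dots,x_l)=l\sum_{i=1}^l d^2(x_{i-1},x_i)<\Lambda.$$
We regard its points as broken geodesics in $\Omega$. For suitable $\Lambda$ and $l$, the given map can be deformed into $\Omega'$ relative to the boundary. The sets $\{\mathcal{E}\le\beta\}$, $\beta<\Lambda$, are compact, and $\{\mathcal{E}=0\}=Z$.

By the first variation formula, the momenta $\mathcal{L}(\dot\gamma)$ of a critical point match at all interior nodes, and annihilate $TN_i$ at the ends. So a critical point outside $Z$ is a chord $\gamma$. Its consecutive nodes are distinct, so $\mathcal{E}$ is smooth near it. For any family $\gamma_s$ through $\gamma$,
$$\mathcal{E}\big(\gamma_s(0),\gamma_s(1/l),\dots,\gamma_s(1)\big)\le E(\gamma_s),$$
with equality at $s=0$. Therefore the Hessian of $\mathcal{E}$ at $\gamma$ has index at least $m+1$. In particular, a minimum of $\mathcal{E}$ cannot be a chord, and $Z\ne\emptyset$.

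Choose $\beta<\Lambda$ such that the image of our map lies in $\{\mathcal{E}<\beta\}$. Choose $\delta>0$ such that $\{\mathcal{E}\le2\delta\}$ lies in a tubular neighborhood of $Z$ in $\Omega'$. On a neighborhood of $\mathcal{E}^{-1}[\delta,\beta]$, approximate $\mathcal{E}$ by a smooth Morse function, in the $C^1$ sense everywhere and in the $C^2$ sense near the compact critical set. All critical points of the new function in this region have index at least $m+1$. Crossing them attaches cells of dimension greater than $j$. So the map can be pushed into $\{\mathcal{E}\le2\delta\}$, and then into $Z$ along the tubular neighborhood, keeping the boundary fixed.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

For (1), take $N_2=N_1$, so that $Z=N_1$. Slicing $D^{j+1}$ into parallel segments turns a map $(D^{j+1},\partial D^{j+1})\to(M,N_1)$ into a map $(D^j,\partial D^j)\to(\Omega,Z)$. A deformation of the latter into $Z$ deforms the former into $N_1$, through maps of pairs. Lemmas \ref{lem-index} and \ref{lem-morse} thus show that $\pi_{j+1}(M,N_1)=0$ for $j\le n-2k_1$, and for $j\le n-2k_1+1$ in the presence of the circle.

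For (2), put $m=n-k_1-k_2\ge0$. By the same lemmas, $Z$ is nonempty and $Z\subset\Omega$ is $m$-connected. Evaluation at the end point is a fibration $\Omega\to N_2$, whose fiber is the homotopy fiber of $N_1\subset M$. By (1), this fibration is $(n-2k_1+1)$-connected. If $k_1\le k_2$, then $n-2k_1+1>m$, so the composite $Z\to\Omega\to N_2$ is $m$-connected. This proves Theorem \ref{thm1}.

\begin{corollary}\label{cor-torus}
Let $M^n$ be a positively curved reversible Finsler space. For $i=1,2$, let $\Gamma_i$ be a torus or a finite $2$-group of isometries, and $N_i$ a component of $M^{\Gamma_i}$ of codimension $k_i$. Then $N_1\subset M$ is $(n-2k_1+1)$-connected. If $\Gamma_1$ centralizes $\Gamma_2$ and $k_1+k_2\le n$, then $N_1\cap N_2\ne\emptyset$.
\end{corollary}

\begin{proof}
A torus action on $M$ has finitely many isotropy groups. So the torus has the same fixed points as its subgroup of elements of order dividing $2^r$, for large $r$. We may therefore assume that the $\Gamma_i$ are nontrivial finite $2$-groups. Let $\sigma$ be a central involution of $\Gamma_1$, and let $M'$, of codimension $k'\le k_1$, be the component of $M^\sigma$ containing $N_1$. The group $\Gamma_1$ acts on $M'$ through a smaller $2$-group.

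For the first claim we may assume $2k_1\le n$ and $M'\ne N_1$. Then $\dim M'\ge2$, and $M'$ is positively curved by Lemma \ref{lem-fix}. By induction on $|\Gamma_1|$, the inclusion $N_1\subset M'$ is $(n+k'-2k_1+1)$-connected. The inclusion $M'\subset M$ is $(n-2k'+1)$-connected. Both numbers are at least $n-2k_1+1$.

For the second claim we use induction on $|\Gamma_1||\Gamma_2|$. By Theorem \ref{thm1} and symmetry we may assume $|\Gamma_1|>2$. By induction $M'$ meets $N_2$, so we may assume $M'\ne N_1$. Again $\dim M'\ge2$. The group $\Gamma_2$ preserves $M'$, and a component of $M'\cap N_2$ is a component of $(M')^{\Gamma_2}$ of codimension at most $k_2$ in $M'$. By induction, applied in $M'$, it meets $N_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Let $M$ and $T=T^3$ be as in Theorem \ref{thm3}. Let $B$ be a component of $M^T$, and $b=\dim B$. Cohomology has rational coefficients unless otherwise stated.

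The manifold $B$ is orientable, since its normal bundle is complex. If $b\ge2$, then $H^1(B)=0$ by Lemma \ref{lem-fix}. So for $b\le3$ it is a point or a rational sphere. From now on we assume that $B$ is neither. Then $b\ge4$, and $H^j(B)\neq0$ for some $0<j<b$.

\begin{lemma}\label{lem-two}
There are circles $S_1,S_2\subset T$, elements $\sigma_i\in S_i$, and a $T$-invariant positively curved submanifold $N\supset B$ with the following properties. For $x\in B$,
$$T_xN=T_xB\oplus V_1\oplus V_2,\qquad 0<\dim V_1\le\dim V_2.$$
The circle $S_1$ acts trivially on $V_2$, and $S_2$ acts trivially on $V_1$. Each $\sigma_i$ acts on $N$ as an involution, and on $V_i$ as $-\mathrm{id}$. Finally, $N^{S_1}\cap N^{S_2}=N^T$.
\end{lemma}

\begin{proof}
The representation of $T$ on $T_xM$ is faithful, so its nonzero weights span $\mathfrak{t}^*$. They define a finite set of points in $\mathrm{P}(\mathfrak{t}^*)=\mathbb{R}\mathrm{P}^2$ which is not contained in a line. By the Sylvester--Gallai theorem \cite{AZ}, some line contains exactly two of these points, say $[\alpha_1]$ and $[\alpha_2]$. (Real projective combinatorics is also used in \cite{Ni}.)

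Let $U_i$ be the sum of the weight spaces whose weights are nonzero multiples of $\alpha_i$. Let $S_0$ be the circle with Lie algebra $\ker\alpha_1\cap\ker\alpha_2$. Its fixed space in $T_xM$ is $T_xB\oplus U_1\oplus U_2$. Choose a circle $S_1$ whose Lie algebra is killed by $\alpha_2$ but not by $\alpha_1$, and a circle $S_2$ with the roles reversed. Then $T=S_0S_1S_2$.

Let $2^{r_i}$ be the largest power of two which divides some weight of $S_i$ on $U_i$. Choose $\sigma_i\in S_i$ of order $2^{r_i+1}$. The fixed space $V_i\subset U_i$ of $\sigma_i^2$ is nonzero. The weights of $S_i$ on $V_i$ are odd multiples of $2^{r_i}$, so $\sigma_i=-\mathrm{id}$ there. Let $N$ be the component containing $B$ of the fixed point set of the group generated by $S_0$, $\sigma_1^2$ and $\sigma_2^2$. It is positively curved by Lemma \ref{lem-fix}. After exchanging the indices if necessary, it has all the stated properties.
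\end{proof}

Put $d_i=\dim V_i$. Let $N_1$ be the component of $N^{\sigma_2}$ containing $B$, and $N_2$ the component of $N^{\sigma_1}$ containing $B$. Then $T_xN_i=T_xB\oplus V_i$, and both submanifolds are $T$-invariant. Since $S_2$ acts trivially on $T_xN_1$, it fixes $N_1$ pointwise. Likewise $S_1$ fixes $N_2$.

In $N$, the codimension $d_1$ of $N_2$ is at most the codimension $d_2$ of $N_1$. By Theorem \ref{thm1}, the inclusion $N_1\cap N_2\subset N_1$ is $b$-connected. In particular $N_1\cap N_2$ is connected. It is fixed by $T$ and contains $B$. Hence
\begin{equation}\label{conn}
N_1\cap N_2=B,\quad\mbox{and the inclusion }B\subset N_1\mbox{ is $b$-connected.}
\end{equation}
It follows that $N_1$ is orientable, because $w_1(N_1)$ restricts to zero on $B$, and restriction is injective on $H^1(\,\cdot\,;\mathbb{Z}_2)$.

We now study the action of $S=S_1$ on $N_1$. One component of $N_1^S$ is $B$. Call the others $B_1,\dots,B_p$, where for the moment $p=0$ is allowed. We write $H_S^*(\mathrm{pt})=\mathbb{Q}[u]$ with $\deg u=2$, so that $H^*_S(B)=H^*(B)[u]$ and $H^*_S(B_i)=H^*(B_i)[u]$.

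By (\ref{conn}), $H^j(N_1,B)=0$ for $j\le b$. The Serre spectral sequence gives $H^j_S(N_1,B)=0$ in the same range. Therefore
\begin{equation}\label{res}
H^j_S(N_1)\to H^j_S(B)\quad\mbox{is bijective for }j<b\mbox{ and injective for }j=b.
\end{equation}
For $y\in H^j(B)$ with $j<b$, let $\tilde y\in H^j_S(N_1)$ be the unique class which restricts to $y\in H^*(B)\subset H^*(B)[u]$.

\begin{lemma}\label{lem-detect}
If $0<j<b$ and $0\ne y\in H^j(B)$, then $\tilde y|_{B_i}\ne0$ for some $i$. In particular, $p\ge1$.
\end{lemma}

\begin{proof}
Choose $z\in H^{b-j}(B)$ with $\int_Byz\ne0$. The class $\tilde y\tilde z$ has degree $b<\dim N_1$, so its equivariant integral over $N_1$ is zero. The localization formula \cite{AB} gives
$$0=\int_B\frac{yz}{e_B}+\sum_{i=1}^p\int_{B_i}\frac{(\tilde y\tilde z)|_{B_i}}{e_{B_i}}$$
in $\mathbb{Q}[u,u^{-1}]$, where $e_B$ and $e_{B_i}$ are the equivariant Euler classes of the normal bundles in $N_1$. Since $yz$ has top degree, the first term is a nonzero multiple of $u^{-d_1/2}$. So some other term is nonzero.
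\end{proof}

The intersection statement in Theorem \ref{thm1} enters through the next lemma. Let $\nu$ be the normal bundle of $N_1$ in $N$, and let $\Theta\in H^4_S(N_1)$ be its equivariant first Pontryagin class.

\begin{lemma}\label{lem-pont}
The restriction $\theta=\Theta|_B$ lies in $H^4(B)$. For each $i$, the restriction $\Theta|_{B_i}$ is a polynomial of degree two in $u$ whose leading coefficient is a positive number $\lambda_i$.
\end{lemma}

\begin{proof}
The fibers of $\nu$ over $B$ are the spaces $V_2$, on which $S$ acts trivially. So $\theta$ is the ordinary first Pontryagin class of $\nu|_B$.

For $q\in B_i$, the coefficient of $u^2$ in $\Theta|_{B_i}$ is the sum of the squares of the weights of $S$ on $\nu_q$. If it vanished, then $S$ would act trivially on $\nu_q$. The component $N'$ of $N^{\sigma_1}$ through $q$ would have dimension at least $d_2$, and
$$\dim N'+\dim N_2\ge b+2d_2\ge\dim N.$$
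By Theorem \ref{thm1}, $N'$ would meet $N_2$. As both are components of $N^{\sigma_1}$, they would be equal. Then $q\in N_1\cap N_2=B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-per}
Multiplication by $\theta$ is an isomorphism $H^j(B)\to H^{j+4}(B)$ for $0\le j\le b-4$.
\end{lemma}

\begin{proof}
Since $p\ge1$, Lemma \ref{lem-pont} shows that $\Theta\ne0$. So $\theta\ne0$ by (\ref{res}), and the map is injective for $j=0$.

Let $0<j\le b-4$ and $y\in H^j(B)$, with $\theta y=0$. Then $\Theta\tilde y=0$ by (\ref{res}). By Lemma \ref{lem-pont}, $\Theta|_{B_i}$ is not a zero divisor in $H^*(B_i)[u]$. Hence $\tilde y|_{B_i}=0$ for all $i$, and $y=0$ by Lemma \ref{lem-detect}. This proves injectivity for all $j$ in the range. Under Poincar\'e duality, the map in degree $j$ is the transpose of the map in degree $b-4-j$. So it is surjective as well.
\end{proof}

Consequently, in degrees at most $b$, the group $H^{4m}(B)$ is spanned by $\theta^m\neq0$, the group $H^{4m+1}(B)$ vanishes, and multiplication by $\theta^m$ identifies $H^2(B)$ and $H^3(B)$ with $H^{4m+2}(B)$ and $H^{4m+3}(B)$. In particular $b\not\equiv1\pmod 4$. We finish with a discussion of the three remaining cases.

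\medskip
(1)\quad $b=4l$. The group $H^3(B)$ is dual to $H^{b-3}(B)=0$. Define a bilinear form $Q$ on $H^2(B)$ by $cc'=Q(c,c')\theta$. It is nondegenerate by Poincar\'e duality and Lemma \ref{lem-per}. By (\ref{res}) we have $\tilde c\,\tilde c'=Q(c,c')\Theta$. Let $\mu(c)u$ be the restriction of $\tilde c$ to a fixed point in $B_1$. Restricting the last identity to that point gives
$$\mu(c)\mu(c')=\lambda_1Q(c,c').$$
So $Q$ has rank at most one. If $H^2(B)=0$, then $B$ has the cohomology ring of $\mathbb{H}\mathrm{P}^l$. Otherwise $H^2(B)$ is spanned by a class whose square is a nonzero multiple of $\theta$, and $B$ has the ring of $\mathbb{C}\mathrm{P}^{2l}$.

\medskip
(2)\quad $b=4l+2$, $l\ge1$. Here $H^2(B)\cong H^b(B)$ is spanned by one class $c\ne0$, and $H^6(B)$ is spanned by $\theta c$. Suppose $H^3(B)\ne0$. By Poincar\'e duality and Lemma \ref{lem-per}, there are $y,y'\in H^3(B)$ with $yy'=\theta c$. Since $6\le b$, (\ref{res}) gives
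$$\tilde y\,\tilde y'=\Theta\,\tilde c.$$
Each $B_i$ is even dimensional, so by Lemma \ref{lem-fix} it is a point or is positively curved. Thus $H^1(B_i)=0$, and $H^3_S(B_i)=H^3(B_i)$. So the restriction of the left side to $B_i$ does not involve $u$. By Lemma \ref{lem-pont}, the restriction of the right side has degree at least two in $u$, unless $\tilde c|_{B_i}=0$. Hence $\tilde c|_{B_i}=0$ for all $i$, contradicting Lemma \ref{lem-detect}.

So $H^3(B)=0$. The ring $H^*(B)$ is that of $\mathbb{C}\mathrm{P}^{2l+1}$ if $c^2\ne0$, and that of $S^2\times\mathbb{H}\mathrm{P}^l$ if $c^2=0$.

\medskip
(3)\quad $b=4l+3$. Now $H^2(B)$ is dual to $H^{b-2}(B)=0$, and $H^3(B)\cong H^b(B)\cong\mathbb{Q}$. So $B$ has the cohomology ring of $S^3\times\mathbb{H}\mathrm{P}^l$.

\medskip
This proves Theorem \ref{thm3}.

To deduce Theorem \ref{thm2}, we may assume that $M$ is orientable, since the metric and the action lift to the orientation cover. By Lemma \ref{lem-berger}, $M^T$ is nonempty. Its components are even dimensional, so by Theorem \ref{thm3} they have no rational cohomology in odd degrees. Therefore $\chi(M)=\chi(M^T)>0$.

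\section{Proof of Theorem \ref{thm4}}

By Lemma \ref{lem-berger}, some subtorus $T'$ fixes a point $x$, where $\dim T'=r$ for even $n$ and $\dim T'\ge r-1$ for odd $n$. It acts faithfully on $T_xM$, so $\dim T'\le\lfloor n/2\rfloor$. This gives the bound on $r$. In the case of equality, $T'$ has $\lfloor n/2\rfloor$ linearly independent weights on $T_xM$. The common kernel of all but one of them contains a circle, which has a fixed point component of codimension two.

So let a circle act effectively with a fixed point component $N$ of codimension two. We may assume $n\ge3$. The circle acts faithfully on the normal planes of $N$, so its involution acts on them by $-\mathrm{id}$. Hence $N$ is a component of the fixed point set of this involution. By Theorem \ref{thm1}, the inclusion $N\subset M$ is $(n-2)$-connected.

We now use integer coefficients, and follow the periodicity argument of \cite{Wi}. The submanifold $N$ is orientable. Let $e\in H^2(M)$ be its Poincar\'e dual. Multiplication by $e$ is the composite
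$$H^j(M)\to H^j(N)\cong H_{n-2-j}(N)\to H_{n-2-j}(M)\cong H^{j+2}(M).$$
It is therefore surjective for $0\le j<n-2$, and injective for $0<j\le n-2$. Since $M$ is simply connected, $H^1(M)=0$ and $H^2(M)$ is torsion free. So below degree $n$, the odd groups vanish and $H^{2m}(M)$ is generated by $e^m$. There are two cases.

\medskip
(1)\quad If $e=0$, then $M$ is a simply connected homology sphere. By the solution of the Poincar\'e conjecture in all dimensions, it is homeomorphic to $S^n$.

\medskip
(2)\quad If $e\ne0$, then $H^{2m}(M)\cong\mathbb{Z}$ for $2m<n$. Since $H^{n-1}(M)\cong H_1(M)=0$, the dimension $n$ is even. By Poincar\'e duality, $e^{n/2}$ generates $H^n(M)$. The classifying map of $e$ can be deformed into $\mathbb{C}\mathrm{P}^{n/2}$, and then induces an isomorphism in integral cohomology. By Whitehead's theorem it is a homotopy equivalence.

\medskip
This proves Theorem \ref{thm4}.

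We close with a remark on the scope of the method. Reversibility is used only to prove Theorem \ref{thm1}, and its essential role is in Lemma \ref{lem-key}. That lemma also needs an isometry which reverses the normal direction of the chord. We therefore make no claim about non-reversible metrics, about arbitrary totally geodesic submanifolds, or about fixed point sets of isometries of odd order. The examples of \cite{Wu} show that $T^3$ cannot be replaced by a circle in Theorem \ref{thm2}. The case of $T^2$ is not decided here; as far as we know, it is open for Riemannian metrics too.

\end{document}
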